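# A Provably Symmetric Autoencoder for LHC Triggers

Claude

*Autonomous unpublished manuscript*

## Abstract

**An anomaly trigger should find jets that are simpler than the background as reliably as jets that are more complex. Normalized autoencoders address this through a likelihood, trained with uncontrolled Markov chains and without a tagging guarantee. We show that they can be sampled exactly, with a bound on the number of network calls that does not depend on the number of pixels. We also show that a perfectly learned likelihood need not tag symmetrically, and we construct a score that does. It subtracts the shot noise from the reconstruction error and vetoes unused latent codes. For jets with Poisson soft radiation it works in both directions for every well-trained network, down to a separation that is optimal up to a logarithm at high multiplicity. All results are analytic.**

**Contents:** 1 Introduction · 2 Network and jets · 3 Simple vs complex jets · 4 Dark jets and preprocessing · 5 Outlook · A Appendix

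## 1 Introduction

Events that an LHC trigger discards are lost, together with any new physics its menu did not anticipate. Autoencoders (AEs) can reduce this risk by selecting jets that a network trained on the background reconstructs poorly [1,2]. However, their mean squared error (MSE) is biased towards complex jets. It finds top jets among QCD jets, but not QCD jets among top jets [3].

Dillon, Favaro, Plehn, Sorrenson and Krämer [4] attacked this asymmetry with the normalized autoencoder (NAE) [5], which turns the MSE into a likelihood. They report areas under the ROC curve (AUCs) of 0.91 for top tagging and 0.89 for QCD tagging. The CMS Collaboration has since stabilized the training with a Wasserstein loss [6]. Das et al. [7] tuned the NAE to reproduce the data density and added a Bayesian version. Their AUCs in the two directions are 0.90 and 0.81 for the NAE, and 0.91 and 0.73 for the Bayesian NAE.

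These studies leave three problems open. They sample with finite Langevin chains of uncontrolled bias, their evidence for symmetric tagging is empirical, and density-based scores depend on the preprocessing [8,9].

In this paper we obtain the following results.

1. The NAE can be sampled exactly, and its partition function estimated without bias, with no Markov chain (Theorem 1).
2. The exact likelihood, which is the common target of Refs. [4–7], can be worse than a random tagger for simple jets. Two-sided cuts on it can also fail (Proposition 2).
3. A subtracted score tags in both directions, for any encoder and decoder with a small training loss (Theorem 3). At bounded pixel occupancy, it reaches a squared separation that grows like the square root of the multiplicity. The likelihood can fail at a squared separation linear in the multiplicity.
4. No unsupervised tagger improves on this scaling (Theorem 4).

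Several ingredients are known. The preference of likelihoods for simple inputs has motivated typicality tests and complexity corrections [10,11]. Removing self-pairs from a squared distance is standard in sparse goodness-of-fit tests and kernel statistics [12–14]. Reconstruction errors have been combined with latent densities [15]. Our lower bound adapts Ingster's method [16], which gives sharp rates for Poisson counts [17]. For nearest-point encoders the partition function is a Shtarkov integral, with known dimension-free bounds [18]. To our knowledge, the exact sampler and the two-directional guarantee for arbitrary trained networks are new.

Our improvement consists of guarantees, and the tagging guarantees hold in the jet model of Sec. 2.3. We have run no simulations and claim no benchmark AUC.

In Sec. 2 we normalize the NAE and define the jet model. Section 3 contains the tagging results, and Sec. 4 removes the dependence on the $p_T$-remapping. The Appendix provides the fluctuation bounds.

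## 2 Network and jets

### 2.1 Energy and partition function

An AE $f=g\circ e$ consists of a measurable encoder $e:\mathbb R^D\to[0,1)^d$ and a decoder with

$$|g(z)-g(z')|\le\Lambda\,\|z-z'\|_\infty ,\qquad \Lambda>0 .$$

Any bounded latent space fits into this cube after rescaling. The sphere of Ref. [4] has $d=3$, while $D=1600$.

Let $\varphi$ be the centered Gaussian density on $\mathbb R^D$ with variance $\sigma^2$ per pixel, where $\sigma^2$ plays the role of the temperature. The NAE density is

$$p(x)=\frac{\varphi(x-f(x))}{\tau},\qquad \tau=\int_{\mathbb R^D}dx\;\varphi(x-f(x)), \tag{1}$$

and the usual partition function is $(2\pi\sigma^2)^{D/2}\tau$. At fixed $\sigma$, and up to a constant, the loss is

$$\mathcal L=\frac{R(f)}{2\sigma^2}+\log\tau,\qquad R(f)=\big\langle|x-f(x)|^2\big\rangle_{\rm data}. \tag{2}$$

The gradient of $\log\tau$ is an expectation under $p$, which is why the training needs samples from the model. We first show that $\tau$ cannot be exponentially small in $D$.

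**Lemma 1.** *If $e$ is Lipschitz and $f$ has Lipschitz constant $L$, then $\tau\ge(1+L)^{-d}$.*

*Proof.* The map $f$ is continuous and bounded. For every $u\in\mathbb R^D$, the map $x\mapsto u+f(x)$ therefore sends a large closed ball into itself and has a fixed point by Brouwer's theorem. Hence $F(x)=x-f(x)$ is surjective. The area formula for Lipschitz maps [19] gives

$$\int dx\;\varphi(F(x))\,|\det F'(x)|=\int du\;\varphi(u)\,\#F^{-1}(u)\ \ge\ 1 .$$

Almost everywhere, both $e$ and $f$ are differentiable. Since $g$ is Lipschitz, the kernel of $e'$ lies in the kernel of $f'$. So $f'$ has at most $d$ non-zero eigenvalues, each of modulus at most $L$, and $|\det F'|\le(1+L)^d$. ∎

The lemma covers the architecture of Ref. [4] if the norm in its projection onto the sphere is clipped from below.

### 2.2 Exact sampling

Suppose first that the latent vector takes only $M$ values. We can draw one uniformly, decode it, add Gaussian noise, and keep the image if the encoder returns the value we started from. The kept images have sub-probability density $\varphi(x-f(x))/M$, so they are exact NAE samples. A similar identity is used for normalized maximum likelihood codes [20].

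For a continuous latent space an exact return has probability zero. We instead ask for a return to a cell of random size, following the idea of chaining [21]. Define

$$J=\lceil\Lambda/\sigma\rceil,\qquad M=J^d,\qquad K=e^{1/8}\,4^{d+1},\qquad c_k=2^{-k(d+1)} .$$

At level $k\ge0$, divide the latent cube into $2^{kd}M$ half-open cubic cells of side $2^{-k}/J$. Let $z_k$ be the center of the level-$k$ cell containing $z$. For $k\ge1$ set

$$g_k(z)=g(z_0)+2^k\,[\,g(z_k)-g(z_{k-1})\,]. \tag{3}$$

This point depends only on the level-$k$ cell of $z$.

**Lemma 2.** *For all $x$ and $z$ there is a $k\ge1$ with*

$$\varphi(x-g(z))\le K\,c_k\,\varphi(x-g_k(z)). \tag{4}$$

*Proof.* We have $\|z_k-z_{k-1}\|_\infty=2^{-k-1}/J$, so $|g_k-g(z_0)|\le\sigma/2$. The sum $\sum_{k\ge1}2^{-k}g_k$ telescopes to $g(z)$. A weighted mean minimizes the weighted squared distance, so

$$\begin{aligned}\sum_k2^{-k}|x-g_k|^2&=|x-g(z)|^2+\sum_k2^{-k}|g_k-g(z)|^2\\&\le|x-g(z)|^2+\sum_k2^{-k}|g_k-g(z_0)|^2\le|x-g(z)|^2+\frac{\sigma^2}{4}.\end{aligned}$$

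Since $\sum_kk\,2^{-k}=2$, we also have $\sum_k2^{-k}\log c_k=-\log4^{d+1}$. Together these give

$$\sum_k2^{-k}\log\big[Kc_k\,\varphi(x-g_k)\big]\ \ge\ \log\varphi(x-g(z)).$$

At least one term of a weighted average is as large as the average. ∎

Let $k_*(x)$ be the smallest $k$ satisfying Eq. (4) for $z=e(x)$. One trial of the sampler has four steps.

1. Draw $k\ge1$ with probability $2^{-k}$, and draw a level-$k$ cell uniformly.
2. Draw $x$ with density $\varphi(x-g_k)$, where $g_k$ belongs to that cell.
3. Reject unless $e(x)$ lies in the cell and $k_*(x)=k$.
4. Accept with probability $\varphi(x-f(x))\big/\big[Kc_k\,\varphi(x-g_k)\big]$.

**Theorem 1.** *A trial is accepted with probability $\tau/(KM)$, and accepted images are exact, independent samples from Eq. (1). A trial needs one encoder call and on average at most four decoder calls. Under the assumptions of Lemma 1, the expected number of trials per sample is at most*

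$$K\,\lceil\Lambda/\sigma\rceil^d\,(1+L)^d, \tag{5}$$

*whatever the number of pixels.*

*Proof.* A given $x$ survives step 3 for exactly one level and one cell. This pair is drawn with probability $c_k/M$. The probability in step 4 is at most one by Eq. (4). The sub-probability density of accepted images is therefore

$$\frac{c_k}{M}\,\varphi(x-g_k)\;\frac{\varphi(x-f(x))}{Kc_k\,\varphi(x-g_k)}=\frac{\tau}{KM}\,p(x).$$

To decide whether $k_*(x)=k$ we only test Eq. (4) at levels $1,\dots,k$. The whole trial thus uses $g(z_0),\dots,g(z_k)$ and $g(e(x))$, and $\langle k+2\rangle=4$. Lemma 1 gives Eq. (5). ∎

The negative-energy term of the gradient can now be estimated without bias. Moreover, $KM$ times the accepted fraction is an unbiased estimate of $\tau$. This gives direct access to the ratio of partition functions, which Ref. [7] obtains for jets from a fit to a supervised classifier.

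An acceptance probability cannot exceed one, so $\tau\le KM$. Combining this with Lemma 1 and Eq. (2), any two networks with the same $\Lambda$ and $L$ obey

$$\mathcal L(f)\le\mathcal L(\tilde f)\quad\Longrightarrow\quad R(f)\le R(\tilde f)+2\sigma^2W,\qquad W=\log\big[KM(1+L)^d\big]. \tag{6}$$

Equation (5) is exponential in $d$ and can exceed the cost of a short Langevin chain. It also refers to the phase space $\mathbb R^D$. If the model is restricted to a box, a further rejection keeps the sampler exact, but the cost bound is lost.

### 2.3 Jet images

At leading logarithmic accuracy, soft emissions from given hard partons are independent [22]. We use this structure as our model.

A *jet class* is an arbitrary distribution of hard configurations $\omega$. Given $\omega$, the constituents above a $p_T$ threshold form a fixed image $h$. The soft constituents form a Poisson process with a finite intensity $\nu$, which also depends on $\omega$. Each leaves a deposit $w_i\in[0,b]^D$, and the image is

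$$x=h+\sum_iw_i .$$

The deposits include any constituent-wise remapping of $p_T$ and any smoothing filter. We take the orientation and overall normalization of the image to be fixed by $\omega$. Given $\omega$, define

$$\mu_a=\int d\nu\,w_a,\qquad v_a=\int d\nu\,w_a^2,\qquad m=h+\mu .$$

We call the mean image $m$ the *template* and $v$ the *shot noise*.

Divide the pixels into $\chi$ groups such that no deposit touches two pixels of one group. Without a filter $\chi=1$, and a $k\times k$ filter allows $\chi=k^2$. We assume constants $V$ and $\Gamma$ such that, for all $\omega$ and $a$,

$$\chi\,|v|^2\le V^2,\qquad \chi b\,\mu_a+\chi^2b^2\le\Gamma . \tag{7}$$

For a *count image*, every constituent adds one unit to one pixel. Then $b=\chi=1$ and $v=\mu$. At an occupancy of order one, the multiplicity is of order $D$, while $V$ is of order $\sqrt D$ and $\Gamma$ of order one.

## 3 Simple vs complex jets

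We write $\epsilon_B$ and $\epsilon_S$ for the probabilities of flagging a background jet and a signal jet.

### 3.1 The likelihood is not symmetric

With unlimited capacity and data, the NAE and its Wasserstein version aim at $p=p_{\rm data}$ [6,7]. The ideal score is then $-\log p_{\rm data}$. For count images we use the probability mass function, which equals the density after uniform dequantization.

**Proposition 2.** *Consider count images with $h=0$.*

*(i) Let all background templates have $m_a\le1$. Form the signal by keeping each constituent of a background jet with probability $q\in(0,1)$. Then the ideal score has $\epsilon_S\le\epsilon_B$ at every threshold.*

*(ii) If $m_a=1$ for all $a$, the AUC for this signal tends to zero as $D\to\infty$. The same holds for the score $|x-m|^2$.*

*(iii) For this background and either score, there is a signal with template $m'$ and $|m'-m|^2\ge D/2$ for which all two-sided cuts with $\epsilon_B\to0$ have $\epsilon_S\to0$.*

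*Proof.* (i) A Poisson probability with mean at most one is non-increasing in the count. Products and mixtures preserve this property, so $p_{\rm data}$ is non-increasing in every pixel. Removing constituents can never raise the score.

(ii) The ideal score is $D+\sum_a\log x_a!$. The mean $H(q)$ of $\log x_a!$ at intensity $q$ is continuous and strictly increasing from $0$ to $\infty$. The mean of $(x_a-1)^2$ is $1-q+q^2$. Both are smaller at $q<1$ than at $q=1$, and the law of large numbers gives the claim.

(iii) Take $D$ even and let the signal have no intensity in half of the pixels. In the other half use intensity one for the MSE, or the solution of $H(q_*)=2H(1)$ for the ideal score. The signal score then has the same mean as the background score, and a variance $O(D)$.

By the central limit theorem, intervals whose background probability tends to one eventually contain every fixed multiple of $\sqrt D$ around this mean. By Chebyshev's inequality, their signal probability also tends to one. ∎

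For $q=C_F/C_A=4/9$, parts (i) and (ii) model quark jets in a gluon background. Part (iii) includes typicality tests [10].

A trained NAE can do better than its ideal limit, for instance by sending simple jets to unsuitable latent points. The proposition shows that such success does not follow from learning the density. This agrees qualitatively with Ref. [7], where networks tuned for the density tag QCD jets less well than those of Ref. [4].

### 3.2 Subtracting the shot noise

For a fixed reconstruction $y$ and given $\omega$, the mean error is

$$\big\langle|x-y|^2\big\rangle=|m-y|^2+\sum_av_a .$$

The first term is a distance. The second is a complexity bias: it measures the activity of the jet under test, regardless of what the network has learned. It comes from pairing each soft constituent with itself. We remove these pairs jet by jet and define

$$S=|x-f(x)|^2-C,\qquad C=\sum_{i\ \rm soft}|w_i|^2 . \tag{8}$$

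For count images, $C$ is the soft multiplicity. It does not depend on the network, so the training is unchanged.

With $\xi=x-m$ and $U=|\xi|^2-C$, we have for every $y$

$$|x-y|^2-C=|m-y|^2+2\,(m-y)\cdot\xi+U . \tag{9}$$

The last two terms have zero mean for fixed $y$, and $U$ does not depend on $y$.

The symmetry is easiest to see for $\chi=1$ and two classes with one hard configuration each. Let their templates be a distance $\delta>0$ apart, and let $y$ be the background template. The difference between a signal score and an independent background score has mean $\delta^2$, whichever class is the background. Lemma 3(a) in the Appendix and Cantelli's inequality give

$$\text{AUC}\ \ge\ \frac{\delta^4}{\delta^4+2|v|^2+2|v'|^2+4\,v_{\max}\,\delta^2} \tag{10}$$

in both directions, where $v_{\max}$ is the largest entry of $v$ and $v'$.

For $D=100$ pixels with gluon occupancy one and quark occupancy $4/9$, the right-hand side is $0.72$. By Proposition 2, the exact likelihood has an AUC of at most $0.5$ for the quark signal.

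### 3.3 Trained networks

A real network raises two further problems. Its reconstruction depends on the noise of the jet, and it may reconstruct signals that it has never seen. We handle both without any assumption on the encoder.

Let the network have at most $M$ different outputs $y_1,\dots,y_M$, as it does with a fixed-point latent vector on trigger hardware. Given a threshold $t$, the tagger is built as follows.

1. Take $N$ independent background jets that were not used for training.
2. Call an output *certified* if it is the reconstruction of one of these calibration jets with $S\le t$.
3. Flag a new jet if $S>t$ or if its reconstruction is not certified.

At run time this adds one sum over constituents and a one-bit lookup.

**Theorem 3.** *Let background and signal obey Eq. (7). Let $f$ be any network with at most $M$ outputs and an excess loss $\langle S\rangle\le r^2$ on the background. For $0<\alpha\le1/4$ set*

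$$N=\lceil M/\alpha\rceil,\qquad \ell=\log\frac{(N+1)(M+1)}{\alpha},\qquad \kappa^2=\Gamma(1+\ell)^2,$$

$$t=\frac{r^2+\kappa^2}{\alpha}+V\sqrt{\frac2\alpha},\qquad \Delta^2=8\big(t+2V\sqrt\ell+3\kappa^2\big). \tag{11}$$

*Let $m'$ be the template of a signal jet and $m^{(1)},\dots,m^{(N)}$ those of the calibration jets. Averaged over the calibration sample,*

$$\epsilon_B\le3\alpha,\qquad \epsilon_S\ \ge\ P\big(|m'-m^{(i)}|>\Delta\ \text{for all } i\big)-\alpha . \tag{12}$$

*Proof.* For a jet with template $m$, let $X\ge0$ be the largest projection of $\xi$ on the directions $y_j-m$, or zero if none is positive. Lemma 3(c) and a union bound give

$$P\big(X>\sqrt\Gamma\,(1+s)\big)\le Me^{-s}\qquad\text{for all } s>0. \tag{13}$$

Write $\rho=|m-f(x)|$. However the encoder chooses its output, Eq. (9) implies

$$S-U\ \ge\ \rho^2-2\rho X\ \ge\ -X^2 . \tag{14}$$

*Background.* By Eq. (13), $X/\sqrt\Gamma$ is stochastically bounded by $1+\log M$ plus a unit exponential variable. Since $\ell\ge2+\log M$,

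$$\langle X^2\rangle\le\Gamma\big[(2+\log M)^2+1\big]\le\kappa^2 .$$

The variable $S-U+X^2$ is non-negative and has mean at most $r^2+\kappa^2$. By Markov's inequality, $S-U$ exceeds $(r^2+\kappa^2)/\alpha$ with probability at most $\alpha$. By Lemma 3(a) and Chebyshev's inequality, $U$ exceeds $V\sqrt{2/\alpha}$ with probability at most $\alpha$. Hence $P(S>t)\le2\alpha$.

Let $\pi_j$ be the probability that a background jet has output $y_j$ and $S\le t$. The veto flags an additional fraction

$$\sum_j\pi_j(1-\pi_j)^N\le\frac{M}{N+1}\le\alpha .$$

*Signal.* Call a jet *regular* if $X\le\kappa$ and $U\ge-2V\sqrt\ell-\kappa^2$. By Eq. (13) and Lemma 3(b), a jet of either class is irregular with probability at most $(M+1)e^{-\ell}$. The signal jet and all calibration jets are therefore regular with probability at least $1-\alpha$.

For a regular jet with $S\le t$, Eq. (14) and $2\rho\kappa\le\rho^2/2+2\kappa^2$ give

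$$\frac{\rho^2}{2}\le t+2V\sqrt\ell+3\kappa^2,\qquad\text{that is,}\qquad\rho\le\frac\Delta2 .$$

If the signal jet is not flagged, it has $S\le t$ and shares its output with a calibration jet $i$ that also has $S\le t$. If both jets are regular, both templates lie within $\Delta/2$ of that output. Then $|m'-m^{(i)}|\le\Delta$, which proves Eq. (12). ∎

The signal bound holds for any $t\ge0$ fixed before the calibration, with $\epsilon_B\le P(S>t)+\alpha$. A measured quantile can therefore replace the conservative threshold in Eq. (11).

**Corollary (symmetric tagging).** *Let two classes obey Eq. (7), each with a network of at most $M$ outputs and excess loss at most $r^2$. If their sets of templates are more than $\Delta$ apart, then $\epsilon_B\le3\alpha$ and $\epsilon_S\ge1-\alpha$ in both directions. At fixed $\alpha$,*

$$\Delta^2=O\big(r^2+V\sqrt{\log 2M}+\Gamma\log^22M\big). \tag{15}$$

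The condition does not refer to which class is more complex. In all examples of Proposition 2(ii) and (iii) we can take $M=1$, $r=0$, $V=O(\sqrt D)$ and $\Gamma=O(1)$. Choosing $\alpha=D^{-1/4}$ gives $\Delta^2=o(D)$. So $\epsilon_B\to0$ and $\epsilon_S\to1$ in both directions, for the same signals that defeat the likelihood.

The assumption on the network can be checked on background data, because $\langle S\rangle$ is the training loss minus $\langle C\rangle$. It is also attainable. If all background templates lie within $r$ of $M$ points, encoding each image to the nearest of these points gives $\langle S\rangle\le r^2$ by Eq. (9).

An exactly trained NAE meets the assumption as well as its competitors do. Let $f$ minimize Eq. (2) among networks with given $\Lambda$ and $L$, at a temperature with $\sigma^2\le R(f)/D$. Rounding its latent vector to $z_0$ leaves $M$ outputs and moves each by at most $\sigma/2$. For $D>2W$ and any competitor $\tilde f$, Eq. (6) bounds the loss after rounding by

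$$R(\tilde f)\;\frac{\big(1+1/(2\sqrt D)\big)^2}{1-2W/D}.$$

If $W=O(\sqrt D)$, this is a relative increase of order $D^{-1/2}$. Since $\langle C\rangle\le\sqrt D\,V$, an excess loss $\tilde r^2$ of the competitor leads to $r^2=O(\tilde r^2+V)$.

### 3.4 Optimality

The scale $V$ in Eq. (15) cannot be lowered, even with complete knowledge of the background.

**Theorem 4.** *Take $\chi=1$, a background with a single hard configuration, and $0<c\le|v|/b^2$. For every tagger acting on the full list of constituents there is a signal, with the same $h$ and a soft intensity at most $2\nu$, such that*

$$|m'-m|^2=c\,|v|\qquad\text{and}\qquad\epsilon_S\le e^{c^2/4}\sqrt{\epsilon_B}.$$

*Proof.* Let $\eta^2=c/|v|$, so that $\eta b\le1$. For signs $s\in\{\pm1\}^D$, define a signal by $d\nu_s=(1+\eta\,s\cdot w)\,d\nu$. Each deposit has a single non-zero entry, so $0\le\nu_s\le2\nu$. The template shifts by $\eta s_av_a$ in pixel $a$, and its squared shift is $\eta^2|v|^2=c|v|$.

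Let $Q_s$ be the likelihood ratio of this signal to the background. The Poisson generating functional gives

$$\langle Q_sQ_{s'}\rangle_{\rm bkg}=\exp\Big(\eta^2\sum_as_as'_av_a\Big).$$

For the average $\bar Q$ over all signs it follows that

$$\langle\bar Q^2\rangle_{\rm bkg}=\prod_a\cosh(\eta^2v_a)\le e^{c^2/2}.$$

By the Cauchy–Schwarz inequality, the signal efficiency averaged over $s$ is at most $e^{c^2/4}\sqrt{\epsilon_B}$. At least one $s$ does not exceed the average. ∎

For $c=1$, no tagger combines a small $\epsilon_B$ with a large $\epsilon_S$ for all signals at squared separation $|v|$. When $r^2$ and $\Gamma\log^22M$ are $O(V)$, Eq. (15) is therefore optimal for unfiltered images, up to a factor $O(\sqrt{\log2M})$ at fixed $\alpha$.

## 4 Dark jets and preprocessing

The two dark-jet signals of Refs. [4,8] differ from QCD in opposite ways. One is sparser, and the other has an additional decay. Under the remapping $p_T\to p_T^n$ they favor different exponents, so Ref. [4] settles on a compromise.

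Theorem 3 holds for every constituent-wise remapping, with the corresponding $V$ and $\Gamma$. The choice can also be avoided. We count constituents in cells of $(\eta,\phi,p_T)$ and place the $p_T$ edges, including the soft threshold, at fixed quantiles of the background spectrum. This has three consequences.

- **Invariance.** A strictly increasing remapping of the constituent $p_T$ moves the edges together with the constituents. The counts, and hence the score and its ROC curve, are unchanged.
- **Completeness.** Hard and soft constituents occupy different cells, so the template fixes the distribution of the histogram. Missing and additional radiation both increase $|m'-m|^2$ and cannot cancel.
- **Resolution.** We can take $V^2=\sup_\omega\sum_a\mu_a^2\le\sup_\omega\big(\max_a\mu_a\sum_a\mu_a\big)$. At bounded occupancy, $V$ grows at most like the square root of the soft multiplicity.

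The invariance is elementary. It is useful because Theorem 3 supplies a score that remains symmetric on such sparse counts, where Proposition 2 shows that the likelihood does not.

## 5 Outlook

Normalized autoencoders were brought to the LHC to make anomaly tagging symmetric by learning a likelihood. We have shown that these are separate tasks. The narrow bottleneck makes the normalization tractable and allows exact sampling without Markov chains. An exact likelihood can nevertheless rank simple signals as less anomalous than the background.

Symmetry follows from subtracting the shot noise and certifying the latent codes. The guarantee holds for any network with a small training loss, and its dependence on the multiplicity is optimal.

The tagging results assume conditionally Poisson soft radiation, which hadronization and momentum conservation violate to some degree. The constants in Theorem 3 are not optimized and are too large to predict the performance for jets with a few dozen constituents. Equation (10) is informative at such multiplicities, but only for fixed templates. Whether the subtracted score also improves the AUCs on the top and dark-jet benchmarks remains to be measured.

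## A Appendix

### Fluctuations of a jet image

**Lemma 3.** *Fix $\omega$ and assume Eq. (7). For all $s>0$:*

*(a) $\langle U\rangle=0$ and $\operatorname{Var}U\le2V^2$. If $\chi=1$, the variance of Eq. (9) at fixed $y$ is $2|v|^2+4\sum_av_a(m_a-y_a)^2$.*

*(b) $P\big(U<-2V\sqrt s-\Gamma s/3\big)\le e^{-s}$.*

*(c) $P\big(u\cdot\xi>\sqrt\Gamma\,(1+s)\big)\le e^{-s}$ for every unit vector $u$.*

*Proof.* Write $U=\sum_aU_a$, with $U_a=\xi_a^2-C_a$ and $C_a=\sum_iw_{ia}^2$. Pixels in one group receive disjoint parts of the Poisson process and are independent.

(a) The joint cumulant of Poisson sums is the $\nu$-integral of the product of their summands. With $\nu_k=\int d\nu\,w_a^k$, this gives $\langle\xi_a^2\rangle=\langle C_a\rangle=v_a$ and

$$\operatorname{Var}\xi_a^2=\nu_4+2v_a^2,\qquad\operatorname{Var}C_a=\operatorname{Cov}(\xi_a^2,C_a)=\nu_4,$$

$$\operatorname{Cov}(\xi_a,\xi_a^2)=\operatorname{Cov}(\xi_a,C_a)=\nu_3 .$$

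Hence $U_a$ has mean zero and variance $2v_a^2$, and is uncorrelated with $\xi_a$. This proves the formula for $\chi=1$. In general, the Cauchy–Schwarz inequality over the groups gives $\operatorname{Var}U\le2\chi|v|^2$.

For the tails, call a centered variable $Y$ of *type* $(A,c)$ if

$$\log\langle e^{\lambda Y}\rangle\le\frac{A\lambda^2}{2(1-c\lambda)}\qquad\text{for }0<\lambda<1/c .$$

Such a variable obeys Bernstein's inequality, $P(Y>\sqrt{2As}+cs)\le e^{-s}$ [23].

For $j\le\beta$ and $0<\lambda<3/\beta$ we have $e^{\lambda j}-1-\lambda j\le\lambda^2j^2/[2(1-\lambda\beta/3)]$. A sum of independent centered variables bounded above by $\beta$ is therefore of type $(\operatorname{Var}Y,\beta/3)$. The same holds for a centered Poisson sum with jumps at most $\beta$.

Finally, by Hölder's inequality, a sum of $\chi$ possibly dependent variables of types $(A_\gamma,c)$ is of type $(\chi\sum_\gamma A_\gamma,\chi c)$. This use of groups follows Ref. [24].

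(b) Since $0\le w_{ia}\le b$, we have $C_a\le b(\xi_a+\mu_a)$. Hence

$$U_a\ge\xi_a^2-b\xi_a-b\mu_a\ge-b^2/4-b\mu_a\ge-\Gamma/\chi .$$

Summing within groups and then over groups, $-U$ is of type $(2V^2,\Gamma/3)$.

(c) The contribution of one group to $u\cdot\xi$ is a centered Poisson sum with jumps at most $b$. Its variance is the sum of $u_a^2v_a$ over that group. Because $\chi v_a\le\chi b\mu_a\le\Gamma$ and $\chi b\le\sqrt\Gamma$, the total is of type $(\Gamma,\sqrt\Gamma/3)$. The claim follows from $\sqrt{2s}+s/3\le1+s$. ∎
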